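\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{enumitem}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{ax}[subsection]{Axiom}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\newcommand{\Algl}{\mathrm{Alg}_\ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fk}{\mathfrak{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sU}{\mathscr{U}}
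\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{The loop-stable homotopy category via a Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a unital commutative ring $\ell$. Rodr\'\i guez Cirone proved that the groups $\colim_v[J^{m+v}A,B^{\fS_{n+v}}_\bullet]$, with an explicit composition law, form a triangulated category that receives the universal excisive and homotopy invariant homology theory of $\ell$-algebras. We give a short proof of this theorem. Before composing anything, we show that these groups are a homology theory in $B$, and that this theory is free on one generator. The composition law, its sign, its associativity and the universal property all follow from this Yoneda lemma. Excision, the sign rule and the comparison of extension triangles with mapping path triangles are read off from six morphisms of extensions.
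\end{abstract}

\maketitle

\section{Introduction}

We work over a unital commutative ring $\ell$. Algebras are associative $\ell$-algebras, possibly without unit, and their category is denoted by $\Algl$.

Corti\~nas and Thom \cite{cortho} built algebraic $kk$-theory by adapting a method of Cuntz \cite{cuntz}, in which morphisms are represented by homomorphisms out of the iterated kernels $J^pA$ of the universal extension. Garkusha \cite{garkuuni} constructed the universal excisive and homotopy invariant homology theory, with no matrix-stability, by localization. He later computed its morphisms by means of a motivic homotopy theory of algebras \cite{garku,garku2}. Rodr\'\i guez Cirone \cite{loop} took the outcome of this computation as a definition. His \emph{loop-stable homotopy category} $\fk$ has as objects the pairs $(A,m)$ with $A\in\Algl$ and $m\in\Z$, and
\begin{equation}\label{eq:hom}
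\fk((A,m),(B,n))=\colim_v\,[J^{m+v}A,B^{\fS_{n+v}}_\bullet].
\end{equation}
The brackets denote polynomial homotopy classes, and $B^{\fS_q}_\bullet$ consists of the piecewise polynomial functions on the subdivided $q$-cube that are zero on its boundary. Composition is given by an explicit operation $\star$, recalled in Definition \ref{defi:k}. Our purpose is to give a simpler proof of the main theorem of \cite{loop}.

\begin{thm}[Theorem \ref{thm:comp}, Section \ref{sec:tria} and Theorem \ref{thm:uni}]\label{thm:main}
The operation $\star$ makes $\fk$ into a category. This category has a triangulated structure for which $j:\Algl\to\fk$, $j(A)=(A,0)$, is the universal excisive and homotopy invariant homology theory. The distinguished triangles are those isomorphic to extension triangles, or equivalently those isomorphic to mapping path triangles.
\end{thm}

The proof in \cite{loop} follows the scheme of Cuntz, Meyer and Rosenberg \cite[Chapter 6]{ralf}. One first shows by computation that $\star$ descends to the colimit in each variable. Associativity, bilinearity and the functoriality of the universal factorization then need separate verifications, and the first and last of these are lengthy and are not written out in \cite{loop}. Later variants of $kk$-theory are built on the same scheme \cite{corvega,mukherjee}. The $\infty$-categorical refinements in \cite{ellis,datta} take the triangulated category as given. Bunke \cite{bunke} constructs $KK$-theory of $C^*$-algebras by successive localizations, but \cite{ellis} exhibits an obstacle to carrying his method over to polynomial homotopies.

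We proceed in a different order. Fix $X=(D,m)$ and regard $F^X_n(B)=\fk(X,(B,n))$ only as a functor of the algebra $B$. We show that $F^X$ has long exact sequences. We then show that, for any theory $H$ with similar properties, evaluation at the class of $\id_D$ is a bijection
\[\Hom(F^X,H)\cong H_m(D).\]
In particular $\fk(X,Y)\cong\Hom(F^Y,F^X)$, so we can compose elements of \eqref{eq:hom} as natural transformations. This composition is automatically well defined, associative and bilinear, and the formula for the inverse of the bijection is the formula for $\star$. The same bijection yields the universal property. The algebraic core of the argument is a list of six morphisms of extensions (Lemma \ref{lem:six}). It gives excision by naturality, and it reduces the basic sign rule \cite[Lemma 4.3]{loop} to one line.

We use no result of \cite{loop}, no comparison theorem, and no theory of localizations. We quote elementary facts about polynomial functions and classifying maps, and the identification of $[D,B^{\fS_q}_\bullet]$ with a homotopy group. The latter is also quoted in \cite{loop}, where it gives meaning to the sign in $\star$.

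Several ideas come from earlier work. Our Yoneda lemma is modelled on Higson's characterization of $KK$-theory \cite{higson}; for bivariant classes viewed as natural transformations, see also \cite{block}. The extension $\sE'$ of Section \ref{sec:mapping} comes from the excision arguments of \cite{cuntz} and \cite[Section 6.3]{cortho}. The comparison of the two kinds of triangles through the mapping cylinder, and the reduction of (TR3) to homotopy commutative squares, follow \cite{ralf,loop}. The contiguity argument in Lemma \ref{lem:contr} is of the kind used in \cite{barmak}, and our proof of (TR4) is the usual one for derived categories.

Section \ref{sec:prel} contains the quoted facts and the six morphisms. Section \ref{sec:k} recalls the definition of $\fk$, and Section \ref{sec:exc} proves excision. The Yoneda lemma and the composition law occupy Section \ref{sec:comp}. Sections \ref{sec:tria} and \ref{sec:uni} treat the triangulated structure and the universal property.

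\section{Preliminaries}\label{sec:prel}

\emph{Homotopy} is the equivalence relation on homomorphisms generated by the \emph{elementary homotopies} $\ev_0\circ k\sim\ev_1\circ k$, for $k:A\to B[t]$. We write $[A,B]$ for the set of classes. An algebra is \emph{contractible} if its identity is homotopic to zero. Unadorned tensor products are over $\Z$.

\subsection{Polynomial functions}
Let $B^\Delta$ be the simplicial algebra given in degree $p$ by $B\otimes\Z[t_0,\dots,t_p]/(1-\sum t_i)$, and put $B^K=\Hom(K,B^\Delta)$ for a simplicial set $K$. A \emph{pair} $\bK=(K,K_0)$ is a finite simplicial set with a simplicial subset. Put
\[B^{\bK}_r=\ker\bigl(B^{\sd^rK}\to B^{\sd^rK_0}\bigr),\qquad r\geq0.\]
The last vertex map induces transition maps $B^{\bK}_r\to B^{\bK}_{r+1}$. There is a natural isomorphism $B^\bK_r\cong B\otimes\Z^\bK_r$, and $\Z^\bK_r$ is a free abelian group \cite[Lemma 2.10]{htpysimp}. Hence the functors $(?)^\bK_r$ commute with each other and preserve homotopies and pullbacks.

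Let $\bK\square\bK'=(K\times K',\,K_0\times K'\cup K\times K_0')$. Pulling functions back along the two projections and multiplying them defines a homomorphism
\[\mu:(B^{\bK}_s)^{\bK'}_r\to B^{\bK\square\bK'}_{s+r}.\]
It is natural in $B$, $\bK$ and $\bK'$, compatible with the transition maps, and associative. When $\bK$ or $\bK'$ is $(\Delta^0,\emptyset)$, it is a transition map. See \cite[Section 3.1]{htpysimp}.

Put $I=\Delta^1$ and $\fS_q=(I^q,\partial I^q)$, so that $\fS_k\square\fS_q=\fS_{k+q}$ and $B^{\fS_0}_r=B$. We abbreviate
\[[D,B]_q:=[D,B^{\fS_q}_\bullet]=\colim_r\,[D,B^{\fS_q}_r].\]
Let $\omega$ be the automorphism $t\mapsto1-t$ of $B^{\fS_1}_0=(t^2-t)B[t]$.

\begin{thm}[{\cite[Section 3.2]{cortho}, \cite[Theorem 3.10, Examples 3.12 and 3.13]{htpysimp}}]\label{thm:groups}
There is a pointed Kan complex $M(D,B)$, natural in $D$ and $B$, such that maps of pairs $\bK\to(M(D,B),0)$ correspond naturally to elements of $\colim_r\Hom(D,B^\bK_r)$. This correspondence induces bijections $\pi_qM(D,B)\cong[D,B]_q$. For the resulting group structures, a permutation of the coordinates of $I^q$ acts by its sign, and $\omega\circ x$ is inverse to $x$ for every $x:D\to B^{\fS_1}_0$.
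\end{thm}

Thus $[D,B]_q$ is naturally a group for $q\geq1$, abelian for $q\geq2$, whose neutral element is the zero homomorphism. We write it additively even when $q=1$.

\subsection{Extensions and classifying maps}
An \emph{extension} $\sE:A\xrightarrow{f}B\xrightarrow{g}C$ is a short exact sequence of algebras in which $g$ has an $\ell$-linear section. Then $\sE^\bK_r$ is an extension too. We denote a morphism of extensions by the pair $(a,c)$ of its components on the ideals and on the quotients.

The tensor algebra $TC=\bigoplus_{n\geq1}C^{\otimes_\ell n}$ is contractible: multiply the generators by $t$. It sits in the \emph{universal extension} $\sU_C:JC\to TC\to C$. A linear section of $g$ extends to a homomorphism $TC\to B$, and so gives a morphism $(\xi_\sE,1):\sU_C\to\sE$. The homomorphism $\xi_\sE:JC\to A$ is the \emph{classifying map} of $\sE$; for $\sU_C$ itself it is the identity. By \cite[Section 4.4]{cortho}, the functor $J$ preserves homotopy, the homotopy class of $\xi_\sE$ is independent of the section, and
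\begin{equation}\label{eq:nat}
a\circ\xi_{\sE_1}\sim\xi_{\sE_2}\circ J(c)\qquad\text{for every morphism }(a,c):\sE_1\to\sE_2.
\end{equation}
The two sides are equal if the morphism respects the chosen sections.

\subsection{Path extensions}
Put $P(q,B)_r=B^{\fS_q\square(I,\{1\})}_r$. Setting the last coordinate $t$ equal to $0$ gives an extension
\[\sP_{q,B}:\quad B^{\fS_{q+1}}_r\to P(q,B)_r\to B^{\fS_q}_r,\]
with section $b\mapsto\mu(b\otimes(1-t))$.

\begin{lem}\label{lem:contr}
The algebra $P(q,B)_r$ is contractible for all $q,r\geq0$.
\end{lem}
\begin{proof}
The pairs involved are pairs $(K,K_0)$ of simplicial complexes. An element of $B^K$ is then a compatible family of polynomials in the barycentric coordinates of the simplices. It can be pulled back along any simplicial map, whether or not the map preserves the order of the vertices.

Call two simplicial self-maps $\varphi,\psi$ of $(K,K_0)$ \emph{contiguous} if, for every simplex $S$ of $K$ (respectively $K_0$), the set $\varphi S\cup\psi S$ is a simplex of $K$ (respectively $K_0$). In that case, pulling back along $(1-t)\varphi+t\psi$ is an elementary homotopy between the endomorphisms $\varphi^*$ and $\psi^*$ of $B^{(K,K_0)}_0$. Let $\approx$ be the equivalence relation generated by contiguity.

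Subdivision preserves $\approx$. Indeed, let $\varphi$ and $\psi$ be contiguous. Define self-maps $\chi_k$ of $(\sd K,\sd K_0)$ by $\chi_k(S)=\varphi S$ if $\dim S<k$, and $\chi_k(S)=\varphi S\cup\psi S$ otherwise. A flag has at most one member of dimension $k$, so $\chi_k$ and $\chi_{k+1}$ are contiguous. Hence $\sd\varphi\approx\chi_0$, and by symmetry $\sd\psi\approx\chi_0$.

Now let $(K,K_0)=\fS_q\square(I,\{1\})$. The simplices of $K$ are the chains in $\{0,1\}^q\times\{0,1\}$. Put $\varphi_k(x,y)=(x,y)$ if $\sum x_i<k$, and $\varphi_k(x,y)=(x,1)$ otherwise. The vertices of a chain with $\sum x_i=k$ all have the same $x$, so $\varphi_k$ and $\varphi_{k+1}$ are contiguous. Thus $\id=\sd^r\varphi_{q+1}\approx\sd^r\varphi_0$. The last map takes values in $\sd^rK_0$, so it induces zero.
\end{proof}

\subsection{Mapping paths}\label{sec:mapping}
We write the extension $\sP_{0,B}$, with $s$ subdivisions, as
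\[\sP_B:\quad\Omega B\to PB\to B,\]
and we call its classifying map $\lambda_B$. We take $s=0$ unless we say otherwise. For a homomorphism $g:B\to C$, the \emph{mapping path} and the \emph{mapping cylinder} are
\begin{align*}
P_g&=\{(\gamma,b)\in PC\times B:\gamma(0)=g(b)\},\\
Z_g&=\{(\gamma,b)\in C[t]\times B:\gamma(0)=g(b)\}.
\end{align*}
They fit into extensions
\[\sM_g:\ \Omega C\xrightarrow{\iota}P_g\xrightarrow{\pi}B,\qquad\qquad\sZ_g:\ P_g\to Z_g\xrightarrow{\varepsilon}C,\]
where $\iota(\gamma)=(\gamma,0)$, $\pi(\gamma,b)=b$ and $\varepsilon(\gamma,b)=\gamma(1)$. The map $e:B\to Z_g$, $e(b)=(g(b),b)$, is homotopy inverse to the projection $\pr:Z_g\to B$, and $g=\varepsilon\circ e$.

Suppose that $g$ is part of an extension $\sE:A\xrightarrow{f}B\xrightarrow{g}C$. Then there are two more extensions:
\[A\xrightarrow{h}P_g\to PC,\qquad\qquad\sE':\ \Omega A\to PB\to P_g.\]
Here $h(a)=(0,f(a))$, and $PB\to P_g$ sends $\gamma$ to $(g\gamma,\gamma(0))$. To see that both are extensions, split $B=A\oplus C$ as a module. Then $P_g=A\oplus PC$, and $PB\to P_g$ becomes $\ev_0\oplus\id:PA\oplus PC\to A\oplus PC$. The definitions of $P_g$, $\sM_g$, $h$ and $\sE'$ make sense for every $s$.

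\begin{lem}\label{lem:six}
There are morphisms of extensions as follows. The first four exist for every $s$, and \textup{(d)} and \textup{(f)} exist for every homomorphism $g$.
\begin{align*}
&\textup{(a)}\ \ (1,h):\sP_A\to\sE' &&\textup{(d)}\ \ (1,g):\sM_g\to\sP_C\\
&\textup{(b)}\ \ (1,\iota):\Omega\sE\to\sE' &&\textup{(e)}\ \ (h,1):\sE\to\sZ_g\\
&\textup{(c)}\ \ (\Omega f,\pi):\sE'\to\sP_B &&\textup{(f)}\ \ (\iota\omega,1):\sP_C\to\sZ_g
\end{align*}
\end{lem}
\begin{proof}
The middle components are, in order: $Pf$; the inclusion $\Omega B\subseteq PB$; the identity of $PB$; the projection $P_g\to PC$; the map $e$; and $\gamma\mapsto(\gamma(1-t),0)$.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma 6.30]{ralf}, \cite[Lemma 4.3]{loop}}]\label{lem:sign}
For every extension $\sE:A\to B\to C$ we have $\lambda_A\circ J(\xi_\sE)\sim\omega\circ\xi_{\Omega\sE}\circ J(\lambda_C)$.
\end{lem}
\begin{proof}
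We use \eqref{eq:nat}. By (e) and (f), $h\xi_\sE\sim\xi_{\sZ_g}\sim\iota\omega\lambda_C$. By (a), (b) and the automorphism $\omega$ of $\Omega\sE$,
\[\lambda_AJ(\xi_\sE)\sim\xi_{\sE'}J(h\xi_\sE)\sim\xi_{\sE'}J(\iota\omega\lambda_C)\sim\xi_{\Omega\sE}J(\omega\lambda_C)\sim\omega\,\xi_{\Omega\sE}J(\lambda_C).\qedhere\]
\end{proof}

\section{The loop-stable homotopy category}\label{sec:k}

We need three operations. In the second, $\sE:A\to B\to C$ is an extension.
\begin{align*}
\Lambda&:[D,B]_q\to[JD,B]_{q+1},& x&\mapsto\xi_{\sP_{q,B}}\circ J(x),\\
c_\sE&:[D,C]_q\to[JD,A]_q,& x&\mapsto\xi_{\sE^{\fS_q}_r}\circ J(x),\\
\nu_k&:[D,B^{\fS_k}_s]_q\to[D,B]_{k+q},& x&\mapsto\mu\circ x.
\end{align*}
By \eqref{eq:nat} and the properties of $\mu$, they are well defined and natural in $D$, $B$ and $\sE$. They all preserve the zero class. A homomorphism $x:D\to B^{\fS_q}_r$ has a class $x\in[D,B]_q$ and a class $\bar x\in[D,B^{\fS_q}_r]_0$, and $x=\nu_q\bar x$.

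\begin{lem}\label{lem:ops}
The following hold for every $s$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c_\sE\,\nu_k=\nu_k\,c_{\sE^{\fS_k}_s}$ and $\Lambda\nu_k=\nu_k\Lambda$.
\item $\nu_1c_{\sP_B}=(-1)^q\Lambda$ on $[D,B]_q$.
\item For $q\geq1$, the three operations are group homomorphisms.
\item $c_\sE\Lambda=-\Lambda c_\sE$ on $[D,C]_q$, for all $q\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Apply \eqref{eq:nat} to the morphisms $(\sE^{\fS_k}_s)^{\fS_q}_r\to\sE^{\fS_{k+q}}_{s+r}$ and $\sP_{q,B^{\fS_k}_s}\to\sP_{k+q,B}$ given by $\mu$.

(ii) Apply \eqref{eq:nat} to the morphism $(\sP_B)^{\fS_q}_r\to\sP_{q,B}$ given by $\mu$ followed by moving the path coordinate from the first place to the last. This permutation has sign $(-1)^q$.

(iii) Fix a section of $\sE$, and use it to split every $\sE^\bK_r$. The formulas for $c_\sE$ and $\nu_k$ then make sense on homomorphisms with any pair $\bK$ in place of $\fS_q$, and they are strictly natural in $\bK$ and $r$. By Theorem \ref{thm:groups} they are given by composition with pointed simplicial maps, from $M(D,C)$ to $M(JD,A)$ and from $M(D,B^{\fS_k}_s)$ to the $k$-fold loop space of $M(D,B)$. Such maps induce homomorphisms on $\pi_q$. The claim for $\Lambda$ follows from (ii).

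(iv) For $q=0$, precompose Lemma \ref{lem:sign} with $J^2(x)$. In general, use this case for the extension $\sF=\sE^{\fS_q}_r$, together with (i) and (iii):
\[c_\sE\Lambda x=\nu_qc_\sF\Lambda\bar x=-\nu_q\Lambda c_\sF\bar x=-\Lambda c_\sE x.\qedhere\]
\end{proof}

\begin{defi}[{\cite[Definition 3.4]{loop}}]\label{defi:k}
The abelian group $\fk((A,m),(B,n))$ is the colimit along $\Lambda$ of the sets $[J^pA,B]_q$ with $p,q\geq0$ and $q-p=n-m$. We write $\cl x$ for the image of $x$ in the colimit. For $x\in[J^pA,B]_q$ and $y:J^{p'}B\to C^{\fS_{q'}}_r$, put
\[y\star x=\nu_{q'}\,y_*\bigl((-1)^{p'q}\,c_\sU^{p'}x\bigr)\in[J^{p+p'}A,C]_{q'+q}.\]
Here $c^k_\sU$ means that we apply $c_{\sU_B},c_{\sU_{JB}},\dots,c_{\sU_{J^{k-1}B}}$ in turn.
\end{defi}

In \cite{loop}, the class $c^k_\sU x$ is written $\kappa^{k,q}\circ J^k(x)$, where $\kappa^{1,q}$ is the classifying map of $\sU^{\fS_q}$ and $\kappa^{k+1,q}=\kappa^{1,q}\circ J(\kappa^{k,q})$. So this is the same operation $\star$. We shall not use it until Theorem \ref{thm:comp}.

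\section{Excision}\label{sec:exc}

\begin{defi}
A \emph{$\delta$-sequence} $H$ is a family of homotopy invariant functors $H_n:\Algl\to\mathrm{Ab}$, $n\in\Z$, that preserve finite products, together with homomorphisms $\delta_\sE:H_{n+1}(C)\to H_n(A)$ for every extension $\sE:A\to B\to C$. We require $\delta_\sE$ to be natural in $\sE$, and bijective when $B$ is contractible. A \emph{morphism} of $\delta$-sequences is a family of natural transformations that commutes with the $\delta_\sE$.
\end{defi}

Fix $X=(D,m)$ and put $F_n(B)=F^X_n(B)=\fk(X,(B,n))$. These are homotopy invariant functors that vanish on the zero algebra. For a representative $x\in[J^pD,?]_q$, put
\begin{align*}
\delta_\sE&:F_{n+1}(C)\to F_n(A),&\delta_\sE\cl x&=(-1)^q\cl{c_\sE x},\\
\nu_k&:F_n(B^{\fS_k}_s)\to F_{n+k}(B),&\nu_k\cl x&=\cl{\nu_kx}.
\end{align*}
By Lemma \ref{lem:ops}, these are well-defined natural homomorphisms, and for every $s$ they satisfy
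\begin{equation}\label{eq:nu}
\nu_1\delta_{\sP_B}=\id,\qquad\nu_1\delta_{\Omega\sE}=-\delta_\sE\nu_1.
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 6.3.6]{cortho}}]\label{thm:exc}
For every extension $\sE:A\xrightarrow{f}B\xrightarrow{g}C$, the sequence
\[\cdots\to F_{n+1}(C)\xrightarrow{\delta_\sE}F_n(A)\xrightarrow{f_*}F_n(B)\xrightarrow{g_*}F_n(C)\to\cdots\]
is exact. In particular, $F^X$ is a $\delta$-sequence.
\end{thm}
\begin{proof}
We have $g_*f_*=0$ since $gf=0$. Naturality of $\delta$ for the morphisms $(0\to B\to B)\to\sE\to(B\to B\to0)$ gives $\delta_\sE g_*=0$ and $f_*\delta_\sE=0$.

For any $s$, put $\rho=\nu_1\delta_{\sE'}:F_n(P_g)\to F_n(A)$. By \eqref{eq:nu} and Lemma \ref{lem:six} (a), (b) and (c),
\[\rho h_*=\id,\qquad\rho\iota_*=-\delta_\sE\nu_1,\qquad f_*\rho=\pi_*.\]
We prove each of the next three steps for all extensions at once.

\emph{Exactness at $B$.} An element $z\in\ker g_*$ has a representative $x:J^pD\to B^{\fS_q}_r$ such that $g^{\fS_q}\circ x$ is nullhomotopic. Since $\sd^sI$ is a string of $2^s$ edges, for large $s$ the nullhomotopy is a lift of $g^{\fS_q}\circ x$ to $P(C^{\fS_q}_r)\cong(PC)^{\fS_q}_r$. Hence $x$ lifts to $(P_g)^{\fS_q}_r$. So $z=\pi_*y=f_*\rho y$ for some $y$.

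\emph{Exactness at $A$.} If $f_*z=0$, then $\pi_*h_*z=0$. By the first step for $\sM_g$, we have $h_*z=\iota_*y$ for some $y$. Applying $\rho$ gives $z=-\delta_\sE\nu_1y$.

\emph{Exactness at $C$.} The first step for $A\to P_g\to PC$ shows that $h_*$ is onto, because $PC$ is contractible. Hence $\rho$ is injective. If $\delta_\sE z=0$, then $\rho\iota_*\delta_{\sP_C}z=-\delta_\sE z=0$, so $\iota_*\delta_{\sP_C}z=0$. By the second step for $\sM_g$ and Lemma \ref{lem:six} (d), we have $\delta_{\sP_C}z=\delta_{\sM_g}y=\delta_{\sP_C}g_*y$ for some $y$. Applying $\nu_1$ gives $z=g_*y$.

Exactness implies that $\delta_\sE$ is bijective when $B$ is contractible. Applied to the split extension $A\to A\times C\to C$, it shows that $F_n$ preserves products.
\end{proof}

\section{The composition law}\label{sec:comp}

Let $H$ be a $\delta$-sequence. The middle terms of the universal extensions and of the path extensions are contractible. Composing their boundary maps, we obtain natural isomorphisms
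\[\tau^p:H_{n+p}(D)\to H_n(J^pD),\qquad\sigma^q:H_{n+q}(B)\to H_n(B^{\fS_q}_r).\]
Thus $\tau^0$ and $\sigma^0$ are identities, $\tau^{p+1}=\delta_{\sU_{J^pD}}\tau^p$ and $\sigma^{q+1}=\delta_{\sP_{q,B}}\sigma^q$. We write $\tau$ for $\tau^1$, and $\sigma$ for $\sigma^1$ with $r=0$. For an extension $\sE:A\to B\to C$ and a homomorphism $x:D\to C$, naturality of $\delta$ for $\sU_D\to\sU_C\to\sE$ gives
\begin{equation}\label{eq:xi}
(\xi_\sE\circ Jx)_*\,\tau=\delta_\sE\,x_*.
\end{equation}
Naturality for $(\mu,1):\sP_{B^{\fS_q}_r}\to\sP_{q,B}$ gives
\begin{equation}\label{eq:sigma}
\sigma^{q+1}=\mu_*\,\sigma\,\sigma^q.
\end{equation}
For $x:D\to B^{\fS_q}_r$, put
\[\hat x=(\sigma^q)^{-1}x_*:H_n(D)\to H_{n+q}(B).\]
Since $\sigma^q$ is compatible with the transition maps, $\hat x$ depends only on the class of $x$ in $[D,B]_q$. The assignment $x\mapsto\hat x$ is natural in $D$ and $B$.

\begin{lem}\label{lem:hat}
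The following hold in every $\delta$-sequence.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\widehat{x+y}=\hat x+\hat y$ for $q\geq1$. In particular, $\omega_*=-\id$ on $H_n(\Omega B)$.
\item $\delta_{\sE^{\fS_q}_r}\,\sigma^q=(-1)^q\sigma^q\delta_\sE$.
\item $\widehat{\Lambda x}\,\tau=\hat x$ and $\widehat{c_\sE x}\,\tau=(-1)^q\delta_\sE\,\hat x$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Represent $x$ and $y$ by homomorphisms into the same algebra $R=B^{\fS_q}_r$. Let $z\in[R\times R,B]_q$ be the sum of the two projections. Precomposing $z$ with $(x,y)$, $(x,0)$ and $(0,y)$ gives $x+y$, $x$ and $y$. Since $H_n$ preserves products, $(x,y)_*=(x,0)_*+(0,y)_*$. Compose this identity with $\hat z$.

(ii) Apply $H$ to Lemma \ref{lem:sign} and precompose with $\tau^2$. By \eqref{eq:xi} and (i), we get $\sigma\delta_\sE=-\delta_{\Omega\sE}\sigma$ for every extension $\sE$. Using this for $\sF=\sE^{\fS_q}_r$, together with \eqref{eq:sigma} and induction on $q$, we obtain
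\[\delta_{\sE^{\fS_{q+1}}_r}\sigma^{q+1}=\mu_*\delta_{\Omega\sF}\,\sigma\sigma^q=-\mu_*\sigma\,\delta_\sF\,\sigma^q=(-1)^{q+1}\sigma^{q+1}\delta_\sE.\]

(iii) By \eqref{eq:xi}, the left sides are $(\sigma^{q+1})^{-1}\delta_{\sP_{q,B}}x_*$ and $(\sigma^q)^{-1}\delta_{\sE^{\fS_q}_r}x_*$. Use the definition of $\sigma^{q+1}$ for the first and (ii) for the second.
\end{proof}

For $X=(D,m)$, put $1_X=\cl{\id_D}\in F^X_m(D)$.

\begin{thm}[Yoneda lemma; cf.\ \cite{higson}]\label{thm:yoneda}
For every $\delta$-sequence $H$ and every $u\in H_m(D)$, there is a unique morphism $\Phi_u:F^X\to H$ with $\Phi_u(1_X)=u$. It is given by
\begin{equation}\label{eq:phi}
\Phi_u\cl x=\hat x\,\tau^pu,\qquad x\in[J^pD,B]_q.
\end{equation}
\end{thm}
\begin{proof}
Formula \eqref{eq:phi} is natural in $B$ and sends $1_X$ to $u$. By Lemma \ref{lem:hat} (iii), it is compatible with $\Lambda$ and commutes with the boundary maps. By Lemma \ref{lem:hat} (i), it is additive. This proves existence.

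For uniqueness, we compute in $F^X$. The associativity of $\mu$ says that $\nu_{q+1}\mu_*=\nu_q\nu_1$. By \eqref{eq:sigma} and \eqref{eq:nu}, we get $\nu_{q+1}\sigma^{q+1}=\nu_q\nu_1\sigma\sigma^q=\nu_q\sigma^q$. By induction,
\begin{equation}\label{eq:inv}
(\sigma^q)^{-1}=\nu_q\quad\text{in }F^X.
\end{equation}
Moreover $\tau^p1_X=\cl{\id_{J^pD}}$, since universal extensions are classified by identities. Hence
\begin{equation}\label{eq:gen}
\hat x\,\tau^p1_X=\nu_q\cl{\bar x}=\cl x.
\end{equation}
A morphism of $\delta$-sequences commutes with $\hat x\tau^p$, so it is determined by its value on $1_X$.
\end{proof}

\begin{thm}\label{thm:comp}
The rule $\cl y\circ\cl x=\cl{y\star x}$ is well defined and bilinear, and it makes $\fk$ into a category.
\end{thm}
\begin{proof}
For $\alpha\in\fk(X,Y)$, Theorem \ref{thm:yoneda} provides $\Phi_\alpha:F^Y\to F^X$. For $\beta\in\fk(Y,Z)$, define $\beta\circ\alpha=\Phi_\alpha(\beta)$. This is additive in $\beta$, and by \eqref{eq:phi} it is additive in $\alpha$. We have $\Phi_\alpha(1_Y)=\alpha$, and uniqueness gives $\Phi_{1_X}=\id$ and $\Phi_\alpha\Phi_\beta=\Phi_{\beta\circ\alpha}$. These are the unit and associativity laws. Finally, \eqref{eq:phi}, \eqref{eq:inv} and the definition of the boundary maps of $F^X$ give
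\[\cl y\circ\cl x=\nu_{q'}\,y_*\,\tau^{p'}\cl x=\nu_{q'}\,y_*\,(-1)^{p'q}\cl{c_\sU^{p'}x}=\cl{y\star x}.\qedhere\]
\end{proof}

\subsection{Translation and additivity}\label{sec:add}
Put $L(A,m)=(A,m+1)$, and let $L$ be the identity on the groups \eqref{eq:hom}. This is an automorphism of $\fk$, because $\star$ involves only the representatives. For a homomorphism $f:A\to B$ and an extension $\sE:A\to B\to C$, put
\[j(f)=\cl f:(A,0)\to(B,0),\qquad\partial_\sE=\cl{\xi_\sE}:(C,1)\to(A,0).\]
By \eqref{eq:phi} and \eqref{eq:xi}, in every $F^X$ we have
\begin{equation}\label{eq:post}
L^nj(f)\circ\alpha=f_*\alpha,\qquad L^n\partial_\sE\circ\alpha=\delta_\sE\alpha.
\end{equation}
So $j$ is a homotopy invariant functor; we often omit it from the notation. By the ordinary Yoneda lemma, $\partial_\sE$ is natural in $\sE$, and it is invertible when $B$ is contractible. Thus $\tau^p$ and $\sigma^q$ are induced by natural isomorphisms $\tau^p:L^pA\to J^pA$ and $\sigma^q:L^qB\to B^{\fS_q}_r$ in $\fk$. Lemma \ref{lem:hat} gives
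\begin{equation}\label{eq:signs}
j(\omega)=-\id,\qquad\partial_{\sE^{\fS_q}_r}\circ L\sigma^q=(-1)^q\sigma^q\circ L^q\partial_\sE.
\end{equation}
For $x:J^pA\to B^{\fS_q}_r$, equation \eqref{eq:gen} reads
\begin{equation}\label{eq:frac}
\cl x=(\sigma^q)^{-1}\circ j(x)\circ\tau^p:\ L^pA\to L^qB.
\end{equation}

Since each $F^X_n$ preserves finite products, $(0,0)$ is a zero object and $(B\times C,n)$ is a product of $(B,n)$ and $(C,n)$. Any two objects are isomorphic to objects with the same second entry, because $(A,m)\cong(J^pA,m-p)$. Hence $\fk$ is additive.

\section{Triangulated structure}\label{sec:tria}

As in \cite{cortho,loop}, the functor $L$ plays the role of the desuspension. A triangle is a diagram $LZ\xrightarrow{u}X\xrightarrow{v}Y\xrightarrow{w}Z$, which we abbreviate to $\triangle=(u,v,w)$. We check Verdier's axioms in $\fk^{\mathrm{op}}$, with suspension $L$. A morphism of triangles is listed by its components at $X$, $Y$ and $Z$. The \emph{shifts} and the \emph{rotation} of $\triangle$ are
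\[\triangle[n]=((-1)^nL^nu,L^nv,L^nw),\qquad R\triangle=(-Lw,u,v).\]

\begin{defi}[{\cite[Definitions 9.1 and 9.11]{loop}}]
For an extension $\sE:A\xrightarrow{f}B\xrightarrow{g}C$, and for an arbitrary homomorphism $g:B\to C$, put respectively
\[\triangle_\sE:\ LC\xrightarrow{\partial_\sE}A\xrightarrow{f}B\xrightarrow{g}C,\qquad\triangle_g:\ LC\xrightarrow{-\iota\sigma}P_g\xrightarrow{\pi}B\xrightarrow{g}C.\]
The $\triangle_\sE[n]$ are the \emph{extension triangles}, and the $\triangle_g[n]$ are the \emph{mapping path triangles}. A triangle is \emph{distinguished} if it is isomorphic to an extension triangle.
\end{defi}

In \cite{loop}, the isomorphism $\sigma=\partial_{\sP_C}$ appears as the inverse of $\cl{\id_{\Omega C}}$; the two agree by \eqref{eq:frac}. By Theorem \ref{thm:exc} and \eqref{eq:post}, every functor $\fk(W,?)$ takes distinguished triangles to long exact sequences. So the five lemma applies: a morphism of distinguished triangles is invertible if its last two components are.

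\begin{prop}\label{prop:tri}
For every homomorphism $g$, we have $\triangle_{\sZ_g}\cong\triangle_g$. For every extension $\sE$ with quotient map $g$, the triple $(h,1,1)$ is an isomorphism $\triangle_\sE\cong\triangle_g$. Hence a triangle is distinguished if and only if it is isomorphic to a mapping path triangle.
\end{prop}
\begin{proof}
Lemma \ref{lem:six} (f) and \eqref{eq:signs} give $\partial_{\sZ_g}=-\iota\sigma$. Since $g\circ\pr\sim\varepsilon$, the triple $(1,\pr,1)$ is an isomorphism $\triangle_{\sZ_g}\to\triangle_g$. Lemma \ref{lem:six} (e) gives a morphism $(h,e,1):\triangle_\sE\to\triangle_{\sZ_g}$, which is invertible by the five lemma. Compose the two.
\end{proof}

\begin{ax}[TR0 and TR1]
The triangle $LY\to0\to Y\xrightarrow{\id}Y$ is distinguished for every $Y$. Every morphism is the last arrow of a distinguished triangle.
\end{ax}
\begin{proof}
For the first claim, use the extension $0\to B\to B$. By \eqref{eq:frac}, every morphism is isomorphic as an arrow to $L^nx$ for some homomorphism $x$. This is the last arrow of $\triangle_x[n]$.
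\end{proof}

\begin{ax}[TR2]
Rotation preserves and reflects distinguished triangles.
\end{ax}
\begin{proof}
By Lemma \ref{lem:six} (d), $\triangle_{\sM_g}=(\sigma\circ Lg,\iota,\pi)$. So $(-\sigma,1,1)$ is an isomorphism $R\triangle_g\to\triangle_{\sM_g}$. Changing the signs of two arrows does not change the isomorphism class of a triangle, so $R(\triangle[n])\cong(R\triangle)[n]$ and $R^3\triangle\cong\triangle[1]$. Thus $R$ preserves distinguished triangles. Conversely, if $R\triangle$ is distinguished, so is $(R^3\triangle)[-1]\cong\triangle$.
\end{proof}

\begin{ax}[TR3]
A commutative square between the last arrows of two distinguished triangles extends to a morphism of triangles.
\end{ax}
\begin{proof}
First let $g':B'\to C'$, $g:B\to C$, $b:B'\to B$ and $c:C'\to C$ be homomorphisms with $gb\sim cg'$. We claim that $(b,c)$ extends to a morphism $\triangle_{g'}\to\triangle_g$. If $gb=cg'$, this holds because the mapping path is functorial. In particular, an elementary homotopy $k:B'\to C[t]$ gives morphisms $\triangle_k\to\triangle_{\ev_ik}$ extending $(1,\ev_i)$, for $i=0,1$. In $\fk$, the maps $\ev_0$ and $\ev_1$ are equal and invertible. By the five lemma, homotopic homomorphisms $B'\to C$ therefore have mapping path triangles that are isomorphic through the identities of $B'$ and $C$. The composite $\triangle_{g'}\to\triangle_{cg'}\cong\triangle_{gb}\to\triangle_g$ proves the claim.

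In general, we may take the triangles to be $\triangle_\sF[m]$ and $\triangle_\sE[n]$, where $\sF$ and $\sE$ have quotient maps $g'$ and $g$. Represent the given morphisms by $b:J^pB'\to B^{\fS_q}_r$ and $c:J^pC'\to C^{\fS_q}_r$. Commutativity of the square means that $\cl{g^{\fS_q}\circ b}=\cl{c\circ J^pg'}$. Since $\Lambda$ is natural, we can increase $p$, $q$ and $r$ until $g^{\fS_q}\circ b\sim c\circ J^pg'$. After shifting both triangles, $m=p$ and $n=q$.

The homomorphisms $\lambda^p=\Lambda^p(\id):J^p(?)\to(?)^{\fS_p}_0$ are natural up to homotopy and represent identities of $\fk$. By \eqref{eq:frac}, $j(\lambda^p)=\sigma^p(\tau^p)^{-1}$ is invertible. Consider the morphisms
\[\triangle_\sF[p]\xrightarrow{\sigma^p}\triangle_{\sF^{\fS_p}}\cong\triangle_{(g')^{\fS_p}}\xleftarrow{\lambda^p}\triangle_{J^pg'}\xrightarrow{(b,c)}\triangle_{g^{\fS_q}}\cong\triangle_{\sE^{\fS_q}}\xleftarrow{\sigma^q}\triangle_\sE[q].\]
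The outer arrows are isomorphisms of triangles by \eqref{eq:signs}, and the unlabelled isomorphisms come from Proposition \ref{prop:tri}. The two inner arrows come from the claim, and the left one is invertible by the five lemma. The composite from left to right has last components $(\sigma^q)^{-1}b\,\tau^p=\cl b$ and $(\sigma^q)^{-1}c\,\tau^p=\cl c$.
\end{proof}

By (TR3) and the five lemma, a distinguished triangle is determined up to isomorphism by its last arrow. So it is enough to verify the octahedral axiom for one choice of triangles.

\begin{ax}[TR4]
Given morphisms $X\xrightarrow{\alpha}Y\xrightarrow{\beta}Z$, there are distinguished triangles $\triangle_i=(u_i,v_i,w_i)$, $0\leq i\leq3$, with $w_1=\alpha$, $w_2=\beta\alpha$ and $w_3=\beta$, for which the following are morphisms of triangles:
\[\triangle_0\xrightarrow{(1,v_2,v_3)}\triangle_1\xrightarrow{(v_0,1,\beta)}\triangle_2\xrightarrow{(w_0,\alpha,1)}\triangle_3.\]
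\end{ax}
\begin{proof}
We may apply powers of $L$ to the diagram $X\to Y\to Z$, and we may replace it by an isomorphic one. By \eqref{eq:frac}, we may first assume that $\beta$ is a homomorphism $b:B\to C$. If $\alpha$ is represented by $a:J^pA\to B^{\fS_q}_r$, then \eqref{eq:frac} and the naturality of $\sigma^q$ allow us to replace $(\alpha,\beta)$ by $(a,b^{\fS_q}_r)$. So we may assume that the diagram is $A\xrightarrow{a}B\xrightarrow{b}C$ in $\Algl$. Now use the factorization $\varepsilon\circ e$ through the mapping cylinder, first for $b$ and then for the new first arrow. This reduces us to the case where $a$ and $b$ have linear sections.

In this case, take for $\triangle_0,\dots,\triangle_3$ the triangles of the extensions
\begin{align*}
&\ker a\to\ker ba\to\ker b,&&\ker a\to A\to B,\\
&\ker ba\to A\to C,&&\ker b\to B\to C,
\end{align*}
read row by row. The first is split by the restriction of a section of $a$. The three triples in the statement are morphisms of extensions, and hence morphisms of triangles.
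\end{proof}

This completes the proof that $\fk$ is triangulated.

\section{Universal property}\label{sec:uni}

\begin{defi}[{\cite[Section 6.6]{cortho}, \cite[Section 10]{loop}}]
Let $\sA$ be an additive category with an automorphism $L$. Consider a functor $G:\Algl\to\sA$ equipped with morphisms $\delta^G_\sE:LG(C)\to G(A)$ that are natural in the extension $\sE:A\xrightarrow{f}B\xrightarrow{g}C$. It is a \emph{$\delta$-functor} if it preserves finite products and $\delta^G_\sE$ is invertible whenever $G(B)=0$. It is an \emph{excisive homology theory} if $\sA$ is triangulated and every triangle $(\delta^G_\sE,Gf,Gg)$ is distinguished.
\end{defi}

An excisive homology theory is a $\delta$-functor; for the products, use the zero extension and the split extensions $A\to A\times C\to C$. By Sections \ref{sec:add} and \ref{sec:tria}, the functor $j$ with the morphisms $\partial_\sE$ is an excisive and homotopy invariant homology theory. The next result says that it is universal, and so finishes the proof of Theorem \ref{thm:main}.

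\begin{thm}\label{thm:uni}
Let $G:\Algl\to\sA$ be a homotopy invariant $\delta$-functor. There is a unique additive functor $\bar G:\fk\to\sA$ such that $\bar GL=L\bar G$, $\bar Gj=G$ and $\bar G(\partial_\sE)=\delta^G_\sE$ for all $\sE$. If $G$ is an excisive homology theory, then $\bar G$ is triangulated.
\end{thm}
\begin{proof}
On objects we must put $\bar G(A,m)=L^mG(A)$. For $X\in\fk$, the groups $H^X_n(B)=\Hom_\sA(\bar GX,L^nGB)$ form a $\delta$-sequence, whose boundary maps are given by composition with $L^n\delta^G_\sE$. By \eqref{eq:post}, a functor as in the statement induces a morphism $F^X\to H^X$ that sends $1_X$ to the identity. By Theorem \ref{thm:yoneda}, there is exactly one such morphism. This proves uniqueness, and it defines $\bar G$ additively on morphisms.

Let $\alpha:X\to Y$. The maps $\beta\mapsto\bar G(\beta\circ\alpha)$ and $\beta\mapsto\bar G(\beta)\circ\bar G(\alpha)$ are morphisms $F^Y\to H^X$ that agree on $1_Y$. They are therefore equal, and $\bar G$ is a functor. Similarly, $\alpha\mapsto L^{-1}\bar G(L\alpha)$ is a morphism $F^X\to H^X$ that sends $1_X$ to the identity, so $\bar GL=L\bar G$. Since $j(f)=f_*1_{(A,0)}$ and $\partial_\sE=\delta_\sE1_{(C,1)}$, we have $\bar Gj(f)=G(f)$ and $\bar G(\partial_\sE)=\delta^G_\sE$.

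Finally, $\bar G$ takes $\triangle_\sE[n]$ to $(\delta^G_\sE,Gf,Gg)[n]$, which is distinguished when $G$ is excisive.
\end{proof}

\end{document}
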